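\documentclass[12pt]{article}
\title{Higher-rank truncations of circular beta ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\sw}{\mathsf s}
\newcommand{\ee}{\mathsf e}
\newcommand{\kk}{\mathsf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
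We construct the rank-$m$ truncation of the circular beta ensemble for every $\beta>0$ and every $m\ge1$. Its joint density is the contraction of a block Cauchy determinant with a positive definite solution of the $\mathfrak{gl}_m$ Knizhnik--Zamolodchikov equations. For $m=1$ this is the Killip--Kozhan ensemble. For $\beta=1,2,4$ it is the eigenvalue law of Dyson's circular ensembles with $m$ rows and columns deleted, which solves a problem left open by Killip and Kozhan. For all $\beta$ and $m$ we compute the mean density exactly, and we prove that the point process and its normalized characteristic polynomial have edge scaling limits.
\end{abstract}

\section{Introduction}

Deleting $m$ rows and the corresponding columns of a random unitary matrix pushes its eigenvalues into the unit disk $\D$. The resulting points model the resonances of a chaotic quantum system with $m$ open channels \cite{FS}. When $m=1$, the joint density and the local limits are known for every value of the Dyson parameter $\beta$. When $m\ge2$, a comparable theory has been available only for $\beta=2$, and for general $\beta$ it was not clear that there is an ensemble to study.

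We show that there is a canonical one for all $m$ and $\beta$, find its density, and derive its edge limit. Throughout the paper
\[
\theta=\beta/2,\qquad \nu_0=(n-1)\theta+1,\qquad \nu=\nu_0+m\theta,\qquad \Delta(z)=\prod_{j<k\le n}(z_j-z_k),
\]
and $(a)_k$ is the rising factorial.

\subsection{Dyson's ensembles and their truncations}

The size $n$ circular beta ensemble is the law of $n$ points on $\partial\D$ with density proportional to $|\Delta|^\beta$. We write $\E_0$ for its expectation. For $\beta=1,2,4$ it describes the spectra of Dyson's ensembles COE, CUE and CSE. For the CSE, rows are quaternionic and each double eigenvalue is counted once.

Consider the $n\times n$ corner of such a matrix of size $n+m$. For $\beta=2$, \.Zyczkowski and Sommers \cite{ZS} showed that its eigenvalue density is proportional to $|\Delta|^2\prod_j(1-|z_j|^2)^{m-1}$. For $m=1$, Killip and Kozhan \cite{KK} found the density
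\begin{equation}\label{KK}
(\theta/\pi)^n\,|\Delta(z)|^2\prod_{j,k\le n}(1-z_j\bar z_k)^{\theta-1}.
\end{equation}
They realized it for all $\beta>0$ by truncating the CMV model of Killip and Nenciu \cite{KN}, and left the deletion of several rows and columns as an open problem. The edge limit of \eqref{KK} is due to Li and Valk\'o \cite{LV}, and its bulk limit to Li, Liu and Najnudel \cite{LLN}. For $\beta=1$ and several channels, the limiting mean density of resonances was computed by supersymmetry in \cite{SFT}.

The general beta results all rest on the scalar Szeg\H o recursion, which does not reach higher rank: deleting more leading rows and columns of the Killip--Nenciu matrix only gives \eqref{KK} again.

\subsection{Truncated beta ensembles of arbitrary rank}

We work with operators on $(\C^m)^{\otimes n}$, that is, with matrices indexed by $\ba,\bb\in\{1,\dots,m\}^n$. Let $E^{(j)}_{cd}$ be the matrix unit $E_{cd}$ acting on the $j$th factor, let $\sw_{jk}$ exchange the factors $j$ and $k$, and set
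\[
\ee_{jk}X=\sum_{c,d=1}^m E^{(j)}_{cd}XE^{(k)}_{dc},\qquad (X,Y)=\sum_{\ba,\bb}X_{\ba\bb}Y_{\ba\bb}.
\]
Our density has two ingredients. The first is the matrix of block Cauchy determinants
\begin{equation}\label{C}
C_{\ba\bb}(z)=\det\left[\frac{\delta_{a_jb_k}}{1-z_j\bar z_k}\right]_{j,k=1}^n .
\end{equation}
The second is a solution of the linear system
\begin{equation}\label{KZ}
\begin{aligned}
\theta^{-1}dg={}&\sum_j(\ee_{jj}-m)g\;d\log(1-z_j\bar z_j)+\sum_{j\ne k}\ee_{jk}g\;d\log(1-z_j\bar z_k)\\
&-\sum_{j<k}\Big(\sw_{jk}g\;d\log(z_j-z_k)+g\,\sw_{jk}\;d\log(\bar z_j-\bar z_k)\Big).
\end{aligned}
\end{equation}
These are the Knizhnik--Zamolodchikov (KZ) equations \cite{KZ} for the points $z_j$ and their mirror images. Let $Y_n$ be the set of $n$-tuples of distinct points of the closed disk $\overline\D$. Let $P_\lambda$ be the Jack polynomials in $n$ variables with parameter $\alpha=2/\beta$, and put
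\[
\tau_\lambda=\prod_{j=1}^n\frac{((n-j)\theta+1)_{\lambda_j}}{((n+m-j)\theta+1)_{\lambda_j}}.
\]

\begin{theorem}\label{main}
Fix $\beta>0$ and integers $n,m\ge1$.
\begin{enumerate}[(a)]
\item The system \eqref{KZ} has exactly one solution $g$ that is real analytic on $Y_n$ and equals the identity when $|z_1|=\dots=|z_n|=1$. It is positive definite.
\item The function
\begin{equation}\label{density}
\frac1{Z_{n,m,\beta}}\,|\Delta(z)|^\beta\prod_{j=1}^n(1-|z_j|^2)^{m\theta}\,\big(g(z),C(z)\big)
\end{equation}
is a symmetric probability density on $\D^n$, where
\begin{equation}\label{Z}
Z_{n,m,\beta}=\Big(\frac\pi\theta\Big)^n\prod_{j=1}^n\frac{\Gamma(1+m\theta)\,\Gamma(1+j\theta)}{\Gamma(1+\theta)\,\Gamma(1+(j+m-1)\theta)}.
\end{equation}
\item This is the only symmetric probability law on $\overline\D^{\,n}$ such that
\begin{equation}\label{orth}
\E\big[P_\lambda\overline{P_\mu}\big]=\tau_\lambda\,\E_0\big[P_\lambda\overline{P_\mu}\big]\qquad\text{for all }\lambda,\mu.
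\end{equation}
\item For $m=1$ it equals \eqref{KK}. For $\beta=1,2,4$ it is the joint eigenvalue law of the $n\times n$ corner of the COE, CUE, CSE of size $n+m$.
\end{enumerate}
\end{theorem}

We call \eqref{density} the \emph{rank-$m$ truncated circular beta ensemble}. The identities \eqref{orth} hold for the classical corners and make sense for every $\beta$. The main point of the theorem is that they always define a positive measure. The function $g$ can be computed from linear ordinary differential equations along rays, see \eqref{bdry} and \eqref{ray}. For $n=2$ the density is a Gauss hypergeometric function times elementary factors, see \eqref{two}.

The density is not given by a pair interaction formula, but its one-point function is explicit. Below, ${}_2F_1$ is the Jack hypergeometric series \eqref{2F1}.

\begin{theorem}\label{radial}
Under \eqref{density}, for $0<q<1$,
\begin{equation}\label{radialformula}
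\PP(|z_1|^2>q)=(1-q)^{n\nu-1}\,{}_2F_1\big(\nu,\,n\theta+1;\,\nu_0;\,q\,1^{n-1}\big).
\end{equation}
There is a constant $K=K(\beta,m)$ such that $y=-n\log|z_1|$ satisfies
\begin{equation}\label{tails}
\PP(y<t)\le Kt^{m\beta/2},\qquad \E\min(y,t)\le K\log(1+t),\qquad t>0,\ n\ge1.
\end{equation}
\end{theorem}

The closest precedent for Theorem \ref{main} is the work of Xiao, Chen and Ryu \cite{XCR}. They identified the eigenvalue densities of Gaussian complex symmetric and self-dual matrices with Calogero scattering states, which suggests looking for a Calogero--Sutherland equation here. The passage from KZ to Calogero--Sutherland equations goes back to Matsuo \cite{Mat} and Cherednik. Dunkl \cite{Dun} used a KZ-type system to build orthogonality weights on the torus. Our pairing with the free fermion correlator \eqref{C} is modeled on the coset construction \cite{GKO}, and equations like \eqref{CS} are known for $W$-algebra conformal blocks \cite{EPSS}. Our proofs do not use conformal field theory.

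\subsection{Edge scaling limits}

For $n$ points $z_j\in\overline\D\setminus\{0,1\}$ define
\begin{equation}\label{scaled}
\zeta_j=-in\log z_j,\qquad \xi_n=\sum_j\delta_{\zeta_j},\qquad \cE_n(u)=e^{-iu/2}\prod_{j=1}^n\frac{e^{iu/n}-z_j}{1-z_j},
\end{equation}
with $\Re\zeta_j\in(-\pi n,\pi n]$. Let $\HH$ be the open upper half plane. Point measures carry the vague topology on $\overline\HH$, and analytic functions carry the topology of locally uniform convergence.

\begin{theorem}[\cite{VV}]\label{zeta}
For the circular beta ensemble, $\cE_n$ converges in law to a random entire function $\bz_\beta$, the stochastic zeta function. Its zeros form the $\operatorname{Sine}_\beta$ process.
\end{theorem}

Li and Valk\'o \cite{LV} proved the analogue for \eqref{KK}. To describe the limit in higher rank, let $f$ be an entire function whose zeros $\zeta_j$ satisfy $\sum_j|\zeta_j|^{-2}<\infty$. With fresh independent Gamma$(\theta)$ variables $\gamma_j$, set
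\[
\cR f(u)=f(u)-2if'(u)-2i\sum_j\Big(\frac{\gamma_j}\theta-1\Big)\frac{f(u)}{u-\zeta_j}.
\]
The series has independent centered terms and converges locally uniformly almost surely.

\begin{theorem}\label{edge}
Fix $\beta>0$ and $m\ge1$. Under \eqref{density}, $(\cE_n,\xi_n)$ converges in law to a random entire function $\cE=\cE_{\beta,m}$ and its zero set $\mathcal X_{\beta,m}$.

The process $\mathcal X_{\beta,m}$ lies in $\HH$ and is invariant under real shifts. Its mean measure is $\frac{dx}{2\pi}\otimes\varpi$, where $\varpi$ is a probability measure on $(0,\infty)$ that obeys the bounds \eqref{tails}.

The function $\cF=\cR^m\bz_\beta$ is well defined, and the law of $\cE$ is determined by the moments
\begin{equation}\label{limitmoments}
\E\Big[\prod_a\frac{\cE'}{\cE}(u_a)\,\overline{\prod_b\frac{\cE'}{\cE}(v_b)}\Big]
=\E\Big[\prod_a\frac{\cF'}{\cF}(u_a)\,\overline{\prod_b\frac{\bz_\beta'}{\bz_\beta}(v_b)}\Big],
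\end{equation}
where $(u_a)$ and $(v_b)$ are finite sequences in the open lower half plane.
\end{theorem}

In particular, truncations of the COE and the CSE of any fixed rank have edge limits.

\subsection{Outline of the paper}

Section \ref{s:jack} collects facts about Jack polynomials. Section \ref{s:KZ} is deterministic: it constructs $g$, proves positivity, and derives a Calogero--Sutherland equation. Theorems \ref{main}, \ref{radial} and \ref{edge} are proved in Sections \ref{s:density}, \ref{s:radial} and \ref{s:edge}. The Appendix treats $n=2$ and lists open problems. The letter $K$ denotes constants that may change from line to line.

\section{Jack polynomials}\label{s:jack}

\subsection{Basic identities}

Partitions have at most $n$ parts. We write $\lambda^{+j}$ for $\lambda$ with a box added in row $j$, and
\[
\ell_j=\lambda_j+(n-j)\theta,\qquad [a]_\lambda=\prod_j(a-(j-1)\theta)_{\lambda_j}.
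\]
Thus $\tau_\lambda=[\nu_0]_\lambda/[\nu]_\lambda$ and
\begin{equation}\label{taustep}
\frac{\tau_{\lambda^{+j}}}{\tau_\lambda}=\frac{\ell_j+1}{\ell_j+1+m\theta}.
\end{equation}
Let $c_\lambda$ and $c'_\lambda$ be the products over the boxes of $\lambda$ of $\mathrm{arm}+\theta\,\mathrm{leg}+\theta$ and of $\mathrm{arm}+\theta\,\mathrm{leg}+1$. Set $p_1=\sum_j z_j$ and
\[
D=\sum_j(z_j\partial_j)^2+\beta\sum_{j\ne k}\frac{z_j^2}{z_j-z_k}\,\partial_j .
\]

\begin{fact}[{\cite[VI.10]{Mac}, \cite[Chapters 12--13]{For}}]\label{jack}
The $P_\lambda$ form a basis of the symmetric polynomials and are orthogonal under $\E_0$. They satisfy $DP_\lambda=d_\lambda P_\lambda$, with $d_\lambda$ real and $d_{\lambda^{+j}}-d_\lambda=2\ell_j+1$. We have
\[
z_1\cdots z_nP_\lambda=P_{\lambda+(1^n)},\qquad p_1P_\lambda=\sum_j\psi_{\lambda,j}P_{\lambda^{+j}},
\]
where the sum is over the $j$ for which $\lambda^{+j}$ is a partition, and $\psi_{\lambda,j}>0$. Moreover,
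\begin{gather}
\prod_j(1-xz_j)^{-a}=\sum_\lambda\frac{[a]_\lambda}{c'_\lambda}x^{|\lambda|}P_\lambda(z),\label{binomial}\\
P_\lambda(1^n)=\frac{[n\theta]_\lambda}{c_\lambda},\qquad \E_0|P_\lambda|^2=\frac{c'_\lambda[n\theta]_\lambda}{c_\lambda[\nu_0]_\lambda},\label{norms}\\
\frac{[n\theta]_\lambda[\nu_0]_\lambda}{c_\lambda c'_\lambda}=K_{n,\theta}\prod_{j<k}(\ell_j-\ell_k)\frac{\Gamma(\ell_j-\ell_k+\theta)}{\Gamma(\ell_j-\ell_k+1-\theta)}.\label{dim}
\end{gather}
\end{fact}

The series in Theorem \ref{radial} is
\begin{equation}\label{2F1}
{}_2F_1(a,b;c;q\,1^{n-1})=\sum_{\lambda:\,\lambda_n=0}\frac{[a]_\lambda[b]_\lambda}{[c]_\lambda}\,\frac{[(n-1)\theta]_\lambda}{c_\lambda c'_\lambda}\,q^{|\lambda|}.
\end{equation}

\subsection{Corners of the classical ensembles}

For $\beta=1,2,4$ let $\mathbb V_N$ be the space of $N\times N$ complex symmetric, complex, or self-dual complex quaternion matrices. The Fock inner product of holomorphic polynomials on $\mathbb V_N$ is their $L^2$ product for the standard Gaussian measure.

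\begin{proposition}[{\cite[Chapter XI]{FK}}]\label{FKprop}
The polynomials on $\mathbb V_N$ decompose as $\bigoplus_\lambda\mathcal P_\lambda^N$, over partitions with at most $N$ parts. Here $\mathcal P^N_\lambda$ is spanned by the translates, under the structure group of $\mathbb V_N$, of $\prod_k\det_k^{\lambda_k-\lambda_{k+1}}$, where $\det_k$ is the $k$th leading principal minor. It contains $P_\lambda$ of the eigenvalues.

These spaces are orthogonal for the Fock product and for the $L^2$ product of Dyson's ensemble of size $N$. On $\mathcal P^N_\lambda$, the first product is $[(N-1)\theta+1]_\lambda$ times the second.
\end{proposition}

\begin{lemma}\label{classical}
For $\beta=1,2,4$, the eigenvalues of the $n\times n$ corner of Dyson's ensemble of size $n+m$ satisfy \eqref{orth}.
\end{lemma}

\begin{proof}
The structure group of $\mathbb V_n$ acts block diagonally on $\mathbb V_{n+m}$. Hence composition with the corner map sends $\mathcal P^n_\lambda$ into $\mathcal P^{n+m}_\lambda$. It preserves the Fock product. Now compare Proposition \ref{FKprop} for $N=n$ and $N=n+m$.
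\end{proof}

\subsection{A random rank-one step}

Fix $b>0$. Take independent variables $\gamma_0\sim\text{Gamma}(b)$ and $\gamma_1,\dots,\gamma_n\sim\text{Gamma}(\theta)$, with sum $\gamma$. Given $x\in\C^n$, define $x'$ by
\begin{equation}\label{step}
\prod_j(z-x'_j)=\frac1\gamma\Big(\gamma_0+\sum_{j=1}^n\frac{\gamma_jz}{z-x_j}\Big)\prod_j(z-x_j).
\end{equation}
This step commutes with rotations. It preserves $(\overline\D\setminus\{0\})^n$, because the bracket has positive real part for $|z|>1$ and $\prod_j x'_j=(\gamma_0/\gamma)\prod_j x_j$. It is a form of the $Q$-operator of \cite{KMS}.

\begin{lemma}\label{Q}
We have
\[
\E P_\lambda(x')=P_\lambda(x)\prod_{j=1}^n\frac{(b+(n-j)\theta)_{\lambda_j}}{(b+(n-j+1)\theta)_{\lambda_j}}.
\]
\end{lemma}

\begin{proof}
Both sides are polynomial in $x$ and rational in $b$. For $b=\theta$ and distinct positive $x_j$, the vector $x'$ has the Dixon--Anderson density given $(x_1,\dots,x_n,0)$ \cite[Section 4.2]{For}. The claim is then the integral formula for Jack polynomials of \cite[Section 6]{OO}.

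Apply this case to $\lambda+(k^n)$ and to $(k^n)$, and divide. Weighting by $(\gamma_0/\gamma)^k$ changes the Dirichlet parameter $b$ to $b+k$. So the claim holds for $b=\theta+k$ with any integer $k\ge0$, and hence for all $b$.
\end{proof}

\section{A positive solution of the KZ equations}\label{s:KZ}

In Sections \ref{s:KZ} and \ref{s:density}, $n$ and $m$ are fixed and constants may depend on them.

\subsection{Construction}

Replace $\bar z_j$ in \eqref{KZ} by an independent variable $v_j$, and allow complex $\theta$ with $\Re\theta>0$. A real analytic solution on $Y_n$ is, near each point, the restriction to $v=\bar z$ of a holomorphic solution.

Let $\cA$ be the space of matrices that commute with all $\sum_jE^{(j)}_{cd}$. Write $j'=n+j$, $w_j=1/v_j$ and $(x_1,\dots,x_{2n})=(z,w)$. Define $\Omega_{pq}=\Omega_{qp}$ for $p\ne q$ by
\[
\Omega_{jk}X=\sw_{jk}X,\qquad \Omega_{j'k'}X=X\sw_{jk},\qquad \Omega_{jk'}=-\ee_{jk}.
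\]
These are the Casimir tensors of $\mathfrak{gl}_m$ on the product of $n$ copies of $\C^m$ and $n$ copies of its dual. They are symmetric for $(\cdot,\cdot)$ and preserve $\cA$, which is the space of invariant tensors. The Casimir element acts by $m$ on each factor, so
\begin{equation}\label{casimir}
\sum_{q\ne p}\Omega_{pq}=-m\quad\text{on }\cA .
\end{equation}

Rewrite \eqref{KZ} in terms of $d\log(x_p-x_q)$ and $d\log w_k$. The coefficient of $d\log w_k$ is $m+\sum_{q\ne k'}\Omega_{k'q}$, which vanishes on $\cA$. Thus, for $\cA$-valued $g$, the system says that $G=\prod_j(z_j-w_j)^{m\theta}g$ solves
\begin{equation}\label{KZstd}
\partial_pG=-\theta H_pG,\qquad H_p=\sum_{q\ne p}\frac{\Omega_{pq}}{x_p-x_q}.
\end{equation}
This is the usual KZ connection, which is flat \cite{EFK}. From \eqref{casimir} we also get
\begin{equation}\label{ward}
\sum_px_p^r\,\partial_pG=\frac{rm\theta}2\sum_px_p^{r-1}G,\qquad r=0,1,2.
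\end{equation}
The factor $\prod_j(z_j-w_j)^{m\theta}$ satisfies the same identities. Hence $g$ is locally invariant under M\"obius maps applied to all the $x_p$.

\begin{lemma}\label{local}
Let $z^0\in Y_n$ and $J=\{j:|z^0_j|=1\}$. Suppose that $X\in\cA$ and $\ee_{jj}X=mX$ for $j\in J$. Then \eqref{KZ} has exactly one holomorphic solution near $(z^0,\bar z^0)$ with value $X$ there. It is $\cA$-valued and holomorphic in $\theta$.

For $j\in J$, its restriction to $z_jv_j=1$ has the form $I_j\otimes g'$. Here $I_j$ is the identity on the $j$th factor, and $g'$ does not depend on $z_j$ and solves \eqref{KZ} for the other $n-1$ points.
\end{lemma}

\begin{proof}
The only singular hypersurfaces through $(z^0,\bar z^0)$ are $t_j:=1-z_jv_j=0$, $j\in J$. Complete these functions to coordinates $t_1,\dots,t_{2n}$ centered at the point. The system becomes $t_p\partial_{t_p}g=A_pg$ with $A_p$ holomorphic. We have $A_j=\theta(\ee_{jj}-m)$ on $t_j=0$ for $j\in J$, and $A_p(0)=0$ for the other $p$.

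The operators $\ee_{jj}/m$ are commuting orthogonal projections, so $A=\sum_pA_p$ has its eigenvalues at $0$ in $\{0,-m\theta,\dots,-nm\theta\}$. Therefore $(k-A(0))^{-1}$ exists and is $O(1/k)$ for $k\ge1$, locally uniformly in $\theta$. Comparing homogeneous parts shows that
\[
\sum_pt_p\partial_{t_p}g=Ag,\qquad g(0)=X,
\]
has a unique power series solution, which converges by the method of majorants. By flatness, $(t_p\partial_{t_p}-A_p)g$ solves the same equation with initial value $0$, so it vanishes.

On $t_j=0$ the equation gives $\ee_{jj}g=mg$, that is, $g=I_j\otimes g'$. Then $\ee_{jk}g=g\sw_{jk}$ and $\ee_{kj}g=\sw_{jk}g$. Also $1-z_jv_k=z_j(v_j-v_k)$ and $1-z_kv_j=z_j^{-1}(z_j-z_k)$ there. The terms of \eqref{KZ} that involve $j$ therefore restrict to $[g,\sum_{k\ne j}\sw_{jk}]\,d\log z_j$. This is zero, since $g'$ commutes with every $\sum_{k\ne j}E^{(k)}_{cd}$.
\end{proof}

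\begin{proposition}\label{exist}
For $\Re\theta>0$ there is a unique real analytic solution $g=g_n$ on $Y_n$ that equals $I$ when all $|z_j|=1$. It is holomorphic in $\theta$, invariant under automorphisms of $\D$, and equivariant under permutations. It is Hermitian for real $\theta$. Moreover,
\begin{equation}\label{bdry}
g_n(z)=I_j\otimes g_{n-1}\big((z_k)_{k\ne j}\big)\qquad\text{if }|z_j|=1.
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{local}, since $Y_n$ is connected. For existence take $g_0=1$ and $g_1=I$, and let $n\ge2$. By induction, \eqref{bdry} defines $g_n$ consistently on $\partial Y_n=\{z\in Y_n:\max_j|z_j|=1\}$.

At $z^0\in\partial Y_n$ take the local solution with value $g_n(z^0)$. By Lemma \ref{local}, including uniqueness for $n-1$ points, it agrees with $g_n$ on $\partial Y_n$ near $z^0$. So these local solutions glue along $\partial Y_n$.

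Each point of $Y_n$ is $rz^0$ for a unique $z^0\in\partial Y_n$ and $r\in(0,1]$, and the system is regular at $(rz^0,r\bar z^0)$ for $r<1$. By flatness, continuation along these rays gives a solution on all of $Y_n$. M\"obius invariance follows from \eqref{ward}. Equivariance and $g^*=g$ follow from uniqueness.
\end{proof}

\subsection{Positivity and bounds}

Along the ray $z(s)=e^{-s/2}z^0$ the system reads $dg/ds=\theta\mathcal L_sg$, where
\begin{equation}\label{ray}
\mathcal L_sX=\sum_{j,k}\kappa_{jk}\,\ee_{jk}X-m\sum_j\kappa_{jj}X+\frac12\sum_{j<k}(\sw_{jk}X+X\sw_{jk}),\qquad \kappa_{jk}=\frac{z_j\bar z_k}{1-z_j\bar z_k}.
\end{equation}
The key observation is that this generator has the completely positive form familiar from Lindblad's equation \cite{Lin}.

\begin{proposition}\label{positive}
For $\theta>0$ we have $R\,I\le g\le R^{-1}I$ on $Y_n$, where
\[
R(z)=\prod_{j<k}\left|\frac{z_j-z_k}{1-z_j\bar z_k}\right|^\beta .
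\]
\end{proposition}

\begin{proof}
Expanding $\kappa_{jk}$ in a geometric series gives
\[
\sum_{j,k}\kappa_{jk}\,\ee_{jk}X=\sum_{r\ge1}\sum_{c,d}T_{r,cd}\,X\,T_{r,cd}^*,\qquad T_{r,cd}=\sum_jz_j^rE^{(j)}_{cd}.
\]
The rest of $\mathcal L_s$ has the form $X\mapsto BX+XB^*$. Each of the two parts generates a flow that preserves positive semidefinite matrices. By the Trotter product formula, so does the forward flow of $\theta\mathcal L_s$ on $s>0$. By Duhamel's formula, solutions therefore stay between subsolutions and supersolutions.

We have $\ee_{jk}I=\sw_{jk}$ for $j\ne k$. With $a_{jk}=1+2\Re\kappa_{jk}\ge0$ this gives
\[
\mathcal L_sI=\sum_{j<k}a_{jk}\sw_{jk},\qquad \frac{d}{ds}\log R=-\theta\sum_{j<k}a_{jk}.
\]
Since $-I\le\sw_{jk}\le I$, the function $R\,I$ is a subsolution and $R^{-1}I$ is a supersolution.

At $s=0$ the claim holds by \eqref{bdry} and induction on $n$, because the factors of $R$ that involve a point of $\partial\D$ equal $1$. Given $\delta>0$, continuity gives $(1-\delta)R\,I\le g\le(1+\delta)R^{-1}I$ for small $s>0$. These bounds then hold for all $s$. Let $\delta\to0$.
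\end{proof}

Set
\[
\Phi=\prod_j(1-|z_j|^2)^{m\theta}\,(g,C),\qquad \rho=|\Delta|^{2\theta}\Phi .
\]
For distinct $z_j\in\D$, the $mn\times mn$ matrix $[\delta_{cd}/(1-z_j\bar z_k)]$ is positive definite, and $C$ is a principal submatrix of its $n$th exterior power. Hence $C$ is positive definite. By Hadamard's inequality its entries are bounded by $\prod_j(1-|z_j|^2)^{-1}$. As $(g,C)=\operatorname{tr}(gC^T)$, Proposition \ref{positive} yields, for $\theta>0$,
\begin{equation}\label{upper}
0<\rho\le 2^{\theta n(n-1)}m^n\prod_j(1-|z_j|^2)^{m\theta-1}.
\end{equation}
In particular $\rho$ is integrable. It is symmetric because $g$ and $C$ are equivariant.

\begin{lemma}\label{diag}
Let $\theta>0$ and fix distinct $z_2,\dots,z_n\in\D$. Then $\rho\to0$ as $z_1\to z_2$.
\end{lemma}

\begin{proof}
Write $z_1=z_2+re^{i\varphi}$ and $\Pi=(I-\sw_{12})/2$. The matrix $M=r^\beta g$ is bounded by Proposition \ref{positive}. By \eqref{KZ},
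\[
\partial_r(\Pi M\Pi)=\frac{2\beta}r\,\Pi M\Pi+O(1),
\]
uniformly in $\varphi$. Integrating from a fixed small $r_0$ down to $r$ shows that $\Pi M\Pi\to0$ as $r\to0$. At $r=0$, antisymmetry of the determinant gives $C=\Pi C\Pi$. Hence $(M,C)\to0$.
\end{proof}

\begin{lemma}\label{analytic}
For each polynomial $Q$ in $z,\bar z$, the integral $\int_{\D^n}Q\rho$ is real analytic in $\theta\in(0,\infty)$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. Otherwise let $d_*=\min_{j<k}|z_j-z_k|$, and follow the ray from $z^0\in\partial Y_n$ to $z$. This takes time at most $2\log(2/d_*)$.

For $\Re\theta>0$, the terms $\theta\kappa_{jj}(\ee_{jj}-m)$ do not increase the Hilbert--Schmidt norm. For $j\ne k$ put $r=|z_j(s)z_k(s)|$. Then $|1-z_j(s)\bar z_k(s)|\ge\max(1-r,d_*)$, so
\[
\int|\kappa_{jk}|\,ds\le\int_0^1\frac{dr}{\max(1-r,d_*)}\le1+\log^+\frac1{d_*}.
\]
Gronwall's inequality, \eqref{bdry} and induction on $n$ give $\|g(z)\|\le K(4/d_*)^{K|\theta|}$.

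Fix $\theta_0>0$. The function $\Psi=|\Delta|^{2\theta}(g,C)\prod_j(1-|z_j|^2)$ is holomorphic in $\theta$. It is bounded by $K(4/d_*)^K$ on the disk $|\theta-\theta_0|\le\theta_0/2$. By \eqref{upper} it is bounded by $K$ on the real diameter. The two-constants theorem in each half disk gives $|\Psi|\le Kd_*^{-1/2}$ in a complex neighborhood of $\theta_0$ that does not depend on $z$. The function $d_*^{-1/2}\prod_j(1-|z_j|^2)^{m\theta_0/2-1}$ is integrable, so $\int Q\rho$ is holomorphic in that neighborhood.
\end{proof}

\subsection{The Calogero--Sutherland equation}

Let
\[
\cH=\sum_j(z_j\partial_j)^2-V(z),\qquad V(z)=2\theta(\theta-1)\sum_{j<k}\frac{z_jz_k}{(z_j-z_k)^2}.
\]
A bar over an operator means that $z$ is replaced by $\bar z$.

\begin{proposition}\label{CSprop}
For distinct points of $\D$,
\begin{equation}\label{CS}
\cH\Phi=\overline{\cH}\,\Phi .
\end{equation}
\end{proposition}

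The proof uses two identities for the Cauchy determinants, in the variables $x=(z,w)$. Put $\eps_j=1$, $\eps_{j'}=-1$, and
\begin{gather*}
\hat C_{\ba\bb}=\det\Big[\frac{\delta_{a_jb_k}}{z_j-w_k}\Big],\qquad u_p=\sum_{q\ne p}\frac{\eps_p\eps_q}{x_p-x_q},\\
U=\sum_{j<k}\Big(\frac1{(z_j-z_k)^2}-\frac1{(w_j-w_k)^2}\Big).
\end{gather*}
We write $H'_p$ and $u'_p$ for the derivatives of $H_p$ and $u_p$ in $x_p$.

\begin{lemma}\label{fermion}
We have
\begin{equation}\label{fermioneq}
H_p\hat C=\big((m+1)\partial_p-u_p\big)\hat C,\qquad \sum_p\eps_p\big(H'_p+2u_p\partial_p\big)\hat C=2U\hat C .
\end{equation}
\end{lemma}

\begin{proof}
Write $\hat C=\sum_\sigma\operatorname{sgn}(\sigma)f_\sigma[\sigma]$, where
\[
f_\sigma=\prod_j(z_j-w_{\sigma(j)})^{-1},\qquad [\sigma]_{\ba\bb}=\prod_j\delta_{a_jb_{\sigma(j)}}.
\]
Then $\sw_{jk}[\sigma]=[\sigma\circ(j\,k)]$ and $[\sigma]\sw_{jk}=[(j\,k)\circ\sigma]$. Also $\ee_{jk}[\sigma]$ equals $m[\sigma]$ if $\sigma(j)=k$, and $[(k\ \sigma(j))\circ\sigma]$ otherwise. We compare the formal coefficients of $[\sigma]$ produced by these rules. After relabeling the $w_j$ we may take $\sigma=\mathrm{id}$. Let $f=f_{\mathrm{id}}$.

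For a pair $j\ne k$ abbreviate
\begin{gather*}
A=z_j-w_j,\quad B=z_k-w_k,\quad A'=z_j-w_k,\quad B'=z_k-w_j,\\
Z=z_j-z_k,\quad W=w_j-w_k .
\end{gather*}
Then $f_{(jk)}=fAB/(A'B')$, and
\[
A-Z=B',\quad A'-Z=B,\quad A-B=Z-W,\quad A'-B'=Z+W,\quad A'B'=AB-ZW.
\]
The coefficient of $[\mathrm{id}]$ in $H_j\hat C$ is
\[
-\frac{mf}A+\sum_{k\ne j}f_{(jk)}\Big(\frac1A-\frac1Z\Big)
=-\frac{mf}A+f\sum_{k\ne j}\Big(\frac1{A'}-\frac1Z\Big)=(m+1)\partial_jf-u_jf .
\]
This is the first identity for $p=j$. Exchanging $z$ and $w$ gives it for $p=j'$.

The coefficient of $[\mathrm{id}]$ in $\sum_p\eps_pH'_p\hat C$ is $2\sum_{j<k}f_{(jk)}(Z^{-2}-W^{-2})$. On the other hand,
\begin{align*}
\sum_p\eps_pu_p\partial_pf&=-f\sum_{j<k}\Big(\frac1Z+\frac1W-\frac1{A'}+\frac1{B'}\Big)\Big(\frac1A-\frac1B\Big)\\
&=f\sum_{j<k}\frac{Z^2-W^2}{ZWA'B'}=\sum_{j<k}(f-f_{(jk)})(Z^{-2}-W^{-2}).
\end{align*}
The second identity follows.
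\end{proof}

\begin{proof}[Proof of Proposition \ref{CSprop}]
By continuity we may assume that all $z_j\ne0$. Let $\hat\Phi=(G,\hat C)$ and $\nabla_p=\partial_p-\theta H_p$. By \eqref{KZstd} we have $\partial_p^2\hat\Phi=(G,\nabla_p^2\hat C)$. With $t=1-(m+1)\theta$, the first identity in \eqref{fermioneq} gives $\nabla_p\hat C=(t\partial_p+\theta u_p)\hat C$. Commuting $\nabla_p$ past $t\partial_p+\theta u_p$, we obtain
\[
\nabla_p^2\hat C=\Big(t^2\partial_p^2+t\theta\,(H'_p+2u_p\partial_p+u'_p)+\theta^2u_p^2+\theta u'_p\Big)\hat C .
\]
Multiply by $\eps_p$ and sum over $p$. Each $f_\sigma$ depends only on the differences $z_j-w_{\sigma(j)}$, so $\sum_p\eps_p\partial_p^2\hat C=0$. We have $\sum_p\eps_pu'_p=-2U$. We also have $\sum_p\eps_pu_p^2=2U$, since the terms with three distinct indices cancel in cyclic sums. The $t\theta$ term vanishes by the second identity in \eqref{fermioneq}. Hence
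\[
\mathcal D\hat\Phi=0,\qquad \mathcal D=\sum_p\eps_p\partial_p^2-2\theta(\theta-1)U .
\]

Let $2h=1-m\theta$ and $\Lambda=\sum_p(x_p^2\partial_p+2hx_p)$. By \eqref{ward} and the identity $\sum_p(x_p^2\partial_p+x_p)f_\sigma=0$, we have $\Lambda\hat\Phi=0$. So $\hat\Phi$ is also annihilated by
\[
\tfrac1{12}\,[[\mathcal D,\Lambda],\Lambda]=\sum_p\eps_p(x_p\partial_p+h)^2-V(z)+V(w).
\]
Locally, $\Phi$ is a constant times $\prod_jw_j^{2h}\,\hat\Phi$, and $V(w)=V(v)$. The last equation therefore says that
\[
\Big(\sum_j(z_j\partial_{z_j}+h)^2-V(z)\Big)\Phi=\Big(\sum_j(v_j\partial_{v_j}+h)^2-V(v)\Big)\Phi .
\]
The terms containing $h$ cancel by rotation invariance of $\Phi$.
\end{proof}

\section{The joint density}\label{s:density}

Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product for the probability density $\rho/\int\rho$, and let $\langle\cdot,\cdot\rangle_0$ be the one for the circular beta ensemble.

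\begin{proposition}\label{symm}
For all $\theta>0$ and all symmetric polynomials $f_1,f_2$ we have $\langle Df_1,f_2\rangle=\langle f_1,Df_2\rangle$.
\end{proposition}

\begin{proof}
The claim is that $\int(D-\overline D)(f_1\bar f_2)\,\rho=0$. Since $D$ is affine in $\theta$, Lemma \ref{analytic} allows us to assume $m\theta>1$. Then $\rho$ is bounded.

Differentiation gives $\cH(|\Delta|^\beta F)=|\Delta|^\beta(D+c)F$ with a real constant $c$. The transpose of $\cH$ for Lebesgue measure is $\cH+2\sum_jz_j\partial_j+n$. Hence \eqref{CS} and rotation invariance imply
\begin{equation}\label{weak}
\int(D-\overline D)F\cdot\rho=0
\end{equation}
for smooth $F$ with compact support in $\D^n\cap Y_n$.

Choose a smooth $\chi$ that is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Apply \eqref{weak} to $F=f_1\bar f_2\,\chi_\delta\,\eta_\eps$, where
\[
\chi_\delta=\prod_j\chi\Big(\frac{1-|z_j|^2}\delta\Big),\qquad \eta_\eps=\prod_{j<k}\chi\Big(\frac{|z_j-z_k|}\eps\Big).
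\]
On the support of $\eta_\eps$, the first order coefficients of $D$ are $O(1/\eps)$. For fixed $\delta$, the terms in which $\eta_\eps$ is differentiated therefore contribute at most
\[
K\eps^{-2}\sum_{j<k}\int_{|z_j-z_k|\le2\eps}\rho .
\]
This tends to $0$ with $\eps$, by Lemma \ref{diag} and bounded convergence. The other terms converge, because $|z_j-z_k|^{-1}$ is integrable. So \eqref{weak} holds for $F=f_1\bar f_2\,\chi_\delta$.

Since $\chi_\delta$ depends only on the $|z_j|$, we have $(z_j\partial_j)^2\chi_\delta=(\bar z_j\bar\partial_j)^2\chi_\delta$. Its second derivatives thus cancel in $D-\overline D$. By \eqref{upper}, the terms with one derivative on $\chi_\delta$ contribute at most
\[
K\delta^{-1}\sum_j\int_{1-|z_j|^2\le2\delta}\Big(1+\sum_{k\ne j}\frac1{|z_j-z_k|}\Big)\rho=O(\delta^{m\theta-1}).
\]
Let $\delta\to0$.
\end{proof}

We also need M\"obius covariance. Under an automorphism $\phi$ of $\D$, the matrix $g$ is unchanged. The factors $|\Delta|^\beta$, $\prod_j(1-|z_j|^2)^{m\theta}$, $C$ and the volume element are multiplied by $\prod_j|\phi'(z_j)|$ to the powers $(n-1)\theta$, $m\theta$, $-1$ and $2$. These add up to $\nu$. Hence, for $x\in\D$,
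\begin{equation}\label{isom}
\cU_xf(z)=(1-|x|^2)^{n\nu/2}\prod_j(1+\bar xz_j)^{-\nu}\,f\Big(\frac{z_1+x}{1+\bar xz_1},\dots,\frac{z_n+x}{1+\bar xz_n}\Big)
\end{equation}
is an isometry for $\langle\cdot,\cdot\rangle$. Differentiating $\langle\cU_xf_1,\cU_xf_2\rangle$ in $\bar x$ at $0$ gives
\begin{equation}\label{adjoint}
\langle L_\nu f_1,f_2\rangle=\langle f_1,\partial f_2\rangle,\qquad L_\nu=\sum_jz_j^2\partial_j+\nu p_1,\quad \partial=\sum_j\partial_j .
\end{equation}
The same computation on the circle proves \eqref{adjoint} for $\langle\cdot,\cdot\rangle_0$, with $\nu_0$ in place of $\nu$.

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is contained in Propositions \ref{exist} and \ref{positive}.

For (c) we show by induction on $|\mu|$ that $\langle P_\mu,f\rangle=\tau_\mu\langle P_\mu,f\rangle_0$ for all symmetric polynomials $f$. For the empty partition, both sides equal $\overline{f(0)}$ by rotation invariance. Since $L_\nu=\frac12[D,p_1]+(\frac12+m\theta)p_1$, Fact \ref{jack} gives
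\[
L_\nu P_\lambda=\sum_j(\ell_j+1+m\theta)\,\psi_{\lambda,j}P_{\lambda^{+j}},
\]
and the same holds for $L_{\nu_0}$ with $m=0$.

Let $\mu=\lambda^{+j}$. The eigenvalues $d_{\lambda^{+k}}$ are distinct, so some real polynomial $r$ equals $1$ at $d_\mu$ and $0$ at the others. Proposition \ref{symm}, \eqref{adjoint} and the induction hypothesis give
\begin{align*}
(\ell_j+1+m\theta)\,\psi_{\lambda,j}\langle P_\mu,f\rangle&=\langle r(D)L_\nu P_\lambda,f\rangle=\langle P_\lambda,\partial\,r(D)f\rangle\\
&=\tau_\lambda\langle P_\lambda,\partial\,r(D)f\rangle_0=\tau_\lambda(\ell_j+1)\,\psi_{\lambda,j}\langle P_\mu,f\rangle_0 .
\end{align*}
By \eqref{taustep} this completes the induction. The products $P_\lambda\overline{P_\mu}$ span a dense subspace of the continuous symmetric functions on $\overline\D^{\,n}$, by the Stone--Weierstrass theorem. So \eqref{orth} determines the law.

For (b) it remains to compute $\int\rho$. Taking $\lambda=\mu=(k^n)$ in \eqref{orth} gives, as $k\to\infty$,
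\[
\int\prod_j|z_j|^{2k}\,\rho=\tau_{(k^n)}\int\rho\ \sim\ k^{-nm\theta}\prod_{j=0}^{n-1}\frac{\Gamma(1+(j+m)\theta)}{\Gamma(1+j\theta)}\int\rho .
\]
On the left substitute $1-|z_j|^2=s_j/k$. As the $z_j$ approach distinct points of $\partial\D$, both $g$ and $\prod_j(1-|z_j|^2)\,C$ tend to $I$. By \eqref{upper}, dominated convergence and Dyson's integral, the left side is asymptotic to
\[
k^{-nm\theta}\,\big(m\pi\Gamma(m\theta)\big)^n\,\frac{\Gamma(1+n\theta)}{\Gamma(1+\theta)^n}.
\]
Comparing the two expressions gives \eqref{Z}.

For $m=1$ the solution is $g=R^{-1}$, and Cauchy's determinant formula turns \eqref{density} into \eqref{KK}. The rest of (d) follows from (c) and Lemma \ref{classical}.
\end{proof}

\section{The radial distribution}\label{s:radial}

We start with a substitute for Kostlan's theorem \cite{Kos} on independent moduli. By \eqref{binomial} and \eqref{norms}, for $0\le q<1$ the weights
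\[
M_q(\lambda)=(1-q)^{n\nu}\,q^{|\lambda|}\,\frac{[\nu]_\lambda[n\theta]_\lambda}{c_\lambda c'_\lambda}
\]
form a probability measure on partitions. We denote its expectation by $\mathbf E_q$.

\begin{proposition}\label{kostlan}
Let $x\in\D$, $q=|x|^2$ and $b_x=\prod_j\frac{z_j-x}{1-\bar xz_j}$. Sample $\lambda$ from $M_q$. Under \eqref{density}, $|b_x|^2$ has the law of a product of $n$ conditionally independent $\mathrm{Beta}(\ell_j+1,m\theta)$ variables.
\end{proposition}

\begin{proof}
For an integer $k\ge0$, \eqref{isom} and \eqref{binomial} give
\[
\cU_x(b_x^k)=(1-q)^{n\nu/2}\sum_\lambda\frac{[\nu]_\lambda}{c'_\lambda}(-\bar x)^{|\lambda|}P_{\lambda+(k^n)}.
\]
Take squared norms and use \eqref{orth}, \eqref{norms} and \eqref{taustep}:
\[
\E|b_x|^{2k}=\mathbf E_q\frac{\tau_{\lambda+(k^n)}}{\tau_\lambda}=\mathbf E_q\prod_j\frac{(\ell_j+1)_k}{(\ell_j+1+m\theta)_k}.
\]
Moments determine a law on $[0,1]$.
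\end{proof}

The next proof uses a birth and death structure of $M_q$, of the kind studied in \cite{BO}. The identity \eqref{nekrasov} is an instance of Nekrasov's equation \cite{BGG}.

\begin{proof}[Proof of Theorem \ref{radial}]
Let $\omega(\ell)=\frac{\Gamma'}\Gamma(\ell+1+m\theta)-\frac{\Gamma'}\Gamma(\ell+1)$, a bounded function of $\ell\ge0$. Take the expected logarithm in Proposition \ref{kostlan} and average over $\arg x$. Jensen's formula gives
\begin{equation}\label{jensen}
-n\,\E\log\max(q,|z_1|^2)=\mathbf E_q\sum_j\omega(\ell_j).
\end{equation}

Define the nonnegative numbers
\[
A_j=\prod_{k\ne j}\Big(1+\frac\theta{\ell_j-\ell_k}\Big),\qquad B_j=\prod_{k\ne j}\Big(1-\frac\theta{\ell_j-\ell_k}\Big).
\]
They appear in the partial fraction expansions
\begin{equation}\label{partial}
\prod_k\Big(1+\frac\theta{t-\ell_k}\Big)=1+\sum_j\frac{\theta A_j}{t-\ell_j},\qquad
\prod_k\Big(1-\frac\theta{t-\ell_k}\Big)=1-\sum_j\frac{\theta B_j}{t-\ell_j}.
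\end{equation}
Expanding at $t=\infty$ yields
\[
\sum_jA_j=\sum_jB_j=n,\qquad \sum_j\ell_jB_j=|\lambda|,\qquad \sum_j(\ell_j+1+m\theta)A_j=|\lambda|+n\nu .
\]
We have $A_j=0$ if no box can be added to row $j$, and $\ell_jB_j=0$ if none can be removed. By \eqref{dim} and \eqref{taustep}, whenever $\lambda^{+j}$ is a partition,
\[
J(\lambda,j):=M_q(\lambda)\,q\,(\ell_j+1+m\theta)A_j(\lambda)=M_q(\lambda^{+j})\,(\ell_j+1)B_j(\lambda^{+j}).
\]
Here and in sums of $J$, $\ell_j$ refers to $\lambda$. The two forms of $J$ give
\begin{align}
\sum_{\lambda,j}\frac{J(\lambda,j)}{\ell_j+1+m\theta}&=qn=\mathbf E_q\sum_j\frac{\ell_jB_j}{\ell_j+m\theta},\label{flux1}\\
\sum_{\lambda,j}\frac{J(\lambda,j)}{\ell_j+1}&=n-\mathbf E_q\big[B_n\mathbf 1_{\lambda_n=0}\big].\label{flux2}
\end{align}

We also have $q(1-q)\partial_qM_q=M_q\cdot\big(|\lambda|-q(|\lambda|+n\nu)\big)$. So, for bounded $F$,
\[
q(1-q)\,\partial_q\mathbf E_qF=\sum_{\lambda,j}J(\lambda,j)\big(F(\lambda^{+j})-F(\lambda)\big).
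\]
Apply this to \eqref{jensen}, noting that $\omega(\ell)-\omega(\ell+1)=\frac1{\ell+1}-\frac1{\ell+1+m\theta}$. By \eqref{flux1} and \eqref{flux2},
\[
n(1-q)\,\PP(|z_1|^2<q)=n(1-q)-\mathbf E_q\big[B_n\mathbf 1_{\lambda_n=0}\big].
\]
When $\lambda_n=0$,
\[
B_n=\prod_{k<n}\frac{\ell_k+\theta}{\ell_k}=n\,\frac{[n\theta+1]_\lambda\,[(n-1)\theta]_\lambda}{[n\theta]_\lambda\,[\nu_0]_\lambda}.
\]
This proves \eqref{radialformula}.

The ratio $[\nu]_\lambda[\nu_0+\theta]_\lambda/([\nu_0]_\lambda[\nu+\theta]_\lambda)$ is a product over the boxes of $\lambda$ of factors that are at least $1$. For $\lambda_n=0$ it is therefore at most the product over $n-1$ infinite rows, which equals
\[
\frac{\Gamma(1+\theta)\,\Gamma(1+(n+m)\theta)}{\Gamma(1+n\theta)\,\Gamma(1+(m+1)\theta)}\le Kn^{m\theta}.
\]
Insert this bound in \eqref{radialformula} and sum by \eqref{binomial} in $n-1$ variables:
\[
\PP(|z_1|^2>q)\le Kn^{m\theta}(1-q)^{n\nu-1-(n-1)(\nu+\theta)}=K\big(n(1-q)\big)^{m\theta}.
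\]
Taking $q=e^{-2t/n}$ gives the first bound in \eqref{tails}.

Finally, \eqref{flux1} and the second expansion in \eqref{partial}, evaluated at $-m\theta$, give
\begin{equation}\label{nekrasov}
\mathbf E_q\prod_j\Big(1+\frac\theta{\ell_j+m\theta}\Big)=1+\frac{n(1-q)}m .
\end{equation}
We have $\omega(\ell)\le K\log\big(1+\theta/(\ell+m\theta)\big)$ for $\ell\ge0$. By concavity of the logarithm, \eqref{jensen} is then at most $K\log(1+n(1-q)/m)$. For $q=e^{-2t/n}$ its left side is $2\,\E\min(y,t)$, which proves the second bound.
\end{proof}

\section{The edge limit}\label{s:edge}

In this section constants do not depend on $n$. With the notation \eqref{scaled}, put
\[
S_n(u)=-2i\,\frac{\cE_n'}{\cE_n}(u)=\frac1n\sum_j\frac{1+z_je^{-iu/n}}{1-z_je^{-iu/n}}=\sum_j\kk_n(\zeta_j-u),\qquad \kk_n(\zeta)=\frac in\cot\frac\zeta{2n}.
\]
Every term has positive real part when $\Im u<0$. We have $\kk_n(\zeta)\to2i/\zeta$, and
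\begin{equation}\label{kernel}
|\kk_n(\zeta)|\le K\big(|\zeta|^{-1}+n^{-1}\big),\qquad |\kk_n'(\zeta)|\le K|\zeta|^{-2}\qquad\text{for }|\Re\zeta|\le\tfrac32\pi n .
\end{equation}

\subsection{Rotation invariant configurations}

Consider random $n$-point configurations in $\overline\D\setminus\{0\}$ with rotation invariant laws. The real parts $\Re\zeta_j$ then have intensity $1/(2\pi)$ on $(-\pi n,\pi n]$. Therefore
\begin{equation}\label{tailsum}
\E\sum_{|\zeta_j|>r}|\zeta_j|^{-2}\le\frac1{2\pi}\int_{\mathbb R}\frac{dx}{\max(r^2,x^2)}=\frac2{\pi r}.
\end{equation}

\begin{proposition}\label{criterion}
Suppose that, for such a sequence, the finite-dimensional distributions of $S_n$ on $\{\Im u<0\}$ converge. Then $(\cE_n,\xi_n)$ converges in law to a random entire function $\cE$ and its zero set. The zeros satisfy $\sum|\zeta|^{-2}<\infty$ almost surely.
\end{proposition}

\begin{proof}
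The pair $(\xi_n,S_n(-i))$ is tight. Let $(\xi,s)$ be a subsequential limit. By the intensity bound, $\xi$ has no point at $0$ and also satisfies the bound \eqref{tailsum}. Write
\[
\cE_n(u)=e^{iuS_n(-i)/2}\prod_j\frac{\sin((\zeta_j-u)/2n)}{\sin(\zeta_j/2n)}\,e^{-iu\,\kk_n(\zeta_j+i)/2}.
\]
The $j$th factor equals $1$ at $u=0$, and its logarithmic derivative is $\frac i2\big(\kk_n(\zeta_j-u)-\kk_n(\zeta_j+i)\big)$. By \eqref{kernel} this is $O(|\zeta_j|^{-2})$ for $u$ in a compact set, once $|\zeta_j|$ and $n$ are large.

By \eqref{tailsum}, the product over $|\zeta_j|>r$ thus tends to $1$ in probability as $r\to\infty$, uniformly in large $n$. The remaining finite product converges in law, jointly with $(\xi_n,S_n(-i))$, for all but countably many $r$. Along the subsequence we conclude that $(\cE_n,\xi_n)\Rightarrow(\cE,\xi)$, where
\[
\cE(u)=e^{ius/2}\prod_{\zeta\in\xi}(1-u/\zeta)\,e^{u/(\zeta+i)}.
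\]
Since $\cE(0)=1$, the law of $\cE$ is determined by the finite-dimensional distributions of $\cE'/\cE$ on $\{\Im u<0\}$. These do not depend on the subsequence.
\end{proof}

\begin{proposition}\label{steplimit}
Suppose that Proposition \ref{criterion} applies, with limit $\cE$. Apply the step \eqref{step} with a fixed $b$, and mark the new objects with a tilde. Then Proposition \ref{criterion} applies to the new configurations, and $\tilde\cE_n$ converges, jointly with $\cE_n$, to a nonzero multiple of $\cR\cE$. Moreover,
\begin{equation}\label{increment}
|\tilde S_n(u)-S_n(u)|\le2/|\Im u|,\qquad\Im u<0.
\end{equation}
\end{proposition}

\begin{proof}
At $z=e^{iu/n}$, the bracket in \eqref{step} equals $\frac{n\theta}2F_n(u)$, where
\[
F_n(u)=\frac{\gamma_0+\gamma}{n\theta}+\sum_j\frac{\gamma_j}\theta\,\kk_n(\zeta_j-u).
\]
Thus $\tilde S_n=S_n-2iF_n'/F_n$. On the lower half plane $\Re F_n\ge\gamma/(n\theta)>0$, so the Schwarz--Pick lemma gives \eqref{increment}.

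Write the sum in $F_n$ as $S_n(u)+\sum_j(\gamma_j/\theta-1)\kk_n(\zeta_j-u)$. Fix a compact set of $u$, and take $r$ and $n$ large. Given the points, the part of the last sum with $|\zeta_j|>r$ is centered. By \eqref{kernel} its variance is at most
\[
K\Big(n^{-1}+\sum_{|\zeta_j|>r}|\zeta_j|^{-2}\Big).
\]
By the mean value property, the same bound holds for its expected squared supremum on smaller compact sets. We also have $(\gamma_0+\gamma)/(n\theta)\to1$ in probability. Hence \eqref{tailsum} shows that $F_n$ converges on the lower half plane, jointly with $\cE_n$, to
\[
F=1-2i\frac{\cE'}\cE+\sum_j\Big(\frac{\gamma_j}\theta-1\Big)\frac{2i}{\zeta_j-u}=\frac{\cR\cE}\cE .
\]
As $\Re F\ge1$, we get $\tilde S_n\Rightarrow-2i(\cR\cE)'/\cR\cE$. Proposition \ref{criterion} finishes the proof.
\end{proof}

\subsection{Convergence of moments}

The next bound adapts the loop equation argument of Bourgade, Mody and Pain \cite{BMP} to the circle.

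\begin{lemma}\label{loop}
Fix $u$ with $\Im u<0$. For all $n,k\ge1$,
\[
\E|S_n(u)|^{2k}\le\E_0|S_n(u)|^{2k}\le(Kk)^k,
\]
where $\E$ refers to \eqref{density} and $K=K(\beta,u)$.
\end{lemma}

\begin{proof}
On $\overline\D^{\,n}$, the function $S_n(u)^k$ is a uniform limit of symmetric polynomials. The first inequality follows from \eqref{orth}, since $\tau_\lambda\le1$.

For points $e^{i\varphi_j}$ put $c_j=\cot((\varphi_j-u/n)/2)$, so that $S:=S_n(u)=\frac in\sum_jc_j$. For smooth periodic $F$, the integral of $\sum_j\partial_{\varphi_j}(c_jF|\Delta|^\beta)$ vanishes. Using $(c_j-c_k)\cot\frac{\varphi_j-\varphi_k}2=-(1+c_jc_k)$, we obtain
\[
\theta\,\E_0\big[F(S^2-1)\big]=n^{-2}\,\E_0\Big[(1-\theta)F\sum_j(1+c_j^2)-2\sum_jc_j\,\partial_{\varphi_j}F\Big].
\]
Let $\eta=|\Im u|$. Then $|c_j|\le1+2n/\eta$ and $|1+c_j^2|=2|\Im c_j|/\sinh(\eta/n)$. All the $\Im c_j$ have the same sign, so
\[
\sum_j|1+c_j^2|\le\frac{2n^2}\eta|S|,\qquad \sum_j|\partial_{\varphi_j}S|\le\frac n\eta|S|.
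\]
Taking $F=S^{k-1}\bar S^{k+1}$ gives
\[
\E_0|S|^{2k+2}\le K\,\E_0|S|^{2k+1}+Kk\,\E_0|S|^{2k}.
\]
By H\"older's inequality, the norm $N=\|S\|_{2k+2}$ satisfies $N^2\le KN+Kk$. This proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
Let $x^{(0)}$ be the circular beta ensemble. For $0\le k<m$, obtain $x^{(k+1)}$ from $x^{(k)}$ by an independent step \eqref{step} with $b=1+k\theta$. The factors in Lemma \ref{Q} telescope, so
\[
\E\big[P_\lambda(x^{(m)})\,\big|\,x^{(0)}\big]=\tau_\lambda P_\lambda(x^{(0)}).
\]
If $z$ has the law \eqref{density}, then \eqref{orth} gives
\begin{equation}\label{transfer}
\E\big[f_1(z)\overline{f_2(z)}\big]=\E\big[f_1(x^{(m)})\overline{f_2(x^{(0)})}\big]
\end{equation}
for symmetric polynomials $f_1,f_2$. By uniform approximation, \eqref{transfer} also holds for $f_1=\prod_aS_n(u_a)$ and $f_2=\prod_bS_n(v_b)$.

Start from Theorem \ref{zeta} and apply Proposition \ref{steplimit} $m$ times. Each step uses fresh weights, so the convergence is joint along the chain. The functions $S_n$ of $x^{(0)}$ and $x^{(m)}$ therefore converge jointly to $-2i\bz_\beta'/\bz_\beta$ and $-2i\cF'/\cF$. By \eqref{increment} and Lemma \ref{loop}, their values at fixed points are bounded in every $L^p$. So the right side of \eqref{transfer} converges.

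Thus all mixed moments of $S_n$ under \eqref{density} converge. By Lemma \ref{loop} the limiting moments are sub-Gaussian, so they determine the finite-dimensional distributions, and these converge. Proposition \ref{criterion} now gives the convergence of $(\cE_n,\xi_n)$. The limit of \eqref{transfer} is \eqref{limitmoments}. Shift invariance follows from rotation invariance.

For large $n$, the number of points of $\xi_n$ in a compact subset of $\overline\HH$ is at most $K\,\Re S_n(-i)$. These counts are therefore bounded in $L^2$, and the mean measures converge vaguely. On $|x|<\pi n$, the mean measure of $\xi_n$ is the product of $dx/(2\pi)$ and the law of $-n\log|z_1|$. By \eqref{tails} these laws are tight in $(0,\infty)$. The claims about $\varpi$ follow, and in particular $\mathcal X_{\beta,m}$ has no real points.
\end{proof}

\section{Appendix}

\subsection{The case $n=2$}

By M\"obius invariance, $g=a(s)I+b(s)\sw_{12}$, where
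\[
s=\frac{(1-|z_1|^2)(1-|z_2|^2)}{|1-z_1\bar z_2|^2}.
\]
Setting $z_2=0$ in \eqref{KZ} gives
\[
a'=\frac{\theta b}{s(1-s)},\qquad b'=\frac{\theta a}{1-s}-\frac{m\theta b}s,\qquad a(0)=1,\quad b(0)=0.
\]
We have $(g,C)\prod_j(1-|z_j|^2)=m\psi$ with $\psi=(m-s)a+(1-ms)b$. Substitution shows that
\[
s(1-s)^2\psi''+m\theta(1-s)^2\psi'+\theta(1-\theta)\psi=0,\qquad\psi(0)=m.
\]
Solving this equation, we find that \eqref{density} equals
\begin{equation}\label{two}
\frac{m^2}{Z_{2,m,\beta}}\,|z_1-z_2|^2\,|1-z_1\bar z_2|^{\beta-2}\prod_{j=1}^2(1-|z_j|^2)^{m\theta-1}\;{}_2F_1\big(1-\theta,(m-1)\theta;m\theta;s\big),
\end{equation}
with the Gauss hypergeometric function. The last factor is $1$ when $m=1$ or $\beta=2$, the two previously known cases. For $m\ge2$, the density vanishes at small distance $r=|z_1-z_2|$ like $r^2$ if $\beta>1$, like $r^2\log(1/r)$ if $\beta=1$, and like $r^{2\beta}$ if $\beta<1$.

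\subsection{Open problems}

\noindent\textbf{Problem 1.} For general $\beta$ and $m\ge2$, we have described the finite ensemble by its density and the limit by its moments. Is there a sparse matrix model, and a stochastic differential equation for $\cE_{\beta,m}$ as in \cite{LV}?

\medskip
\noindent\textbf{Problem 2.} We have not proved a bulk limit. Does \eqref{density} converge without rescaling for all $\beta$ and $m$? This is known for $\beta=2$ \cite{Kri} and for $m=1$ \cite{LLN}. Formula \eqref{two} suggests that for $m\ge2$ the limit depends on $\beta$.

\medskip
\noindent\textbf{Problem 3.} Extend Theorem \ref{main} to multiplicative perturbations by $\operatorname{diag}(r_1,\dots,r_m,1,\dots,1)$ for general $\beta$.

\end{document}
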